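# Exp-Concave Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixability and exp-concavity both guarantee constant regret in prediction with expert advice. Mixability is a property of the loss, while exp-concavity depends on how forecasts are parametrized. With two outcomes, a change of parametrization turns the first property into the second at no cost. We settle two open questions about three or more outcomes. First, the Brier score is 1-exp-concave under an explicit cubic link, for every number of outcomes, and this constant is optimal. Second, the equivalence fails in general. The power score with exponent $\alpha>2$ is mixable, yet with sufficiently many outcomes no parametrization makes it even convex. The threshold $\alpha=2$ is sharp, and three outcomes suffice when $\alpha\ge13$. Finally, we show that a loss which is already exp-concave may be unable to reach its mixability constant under any parametrization.

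## 1 Introduction

Combining probability forecasts is a basic task in statistics and machine learning. When forecasts are evaluated by an $\eta$-*mixable* loss, a learner who consults $N$ experts can stay within $(\ln N)/\eta$ of the best one, however long the game lasts (Vovk, 1998). The learner does so by solving for a suitable forecast in each round. When the loss is $\eta$-*exp-concave*, a weighted average of the experts' reports achieves the same bound (Kivinen and Warmuth, 1999), and the methods of online convex optimization become available (Hazan, Agarwal, and Kale, 2007).

Exp-concavity is the stronger property, but it depends on the coordinates in which averages are taken. A change of coordinates is called a *link*. For two outcomes, every $\eta$-mixable proper loss becomes $\eta$-exp-concave under a suitable link (van Erven, 2012; Kamalaruban, Williamson, and Zhang, 2015). Kamalaruban et al. ask whether such a link always exists. For three or more outcomes, they obtain a sufficient condition and an approximation. The question remained open even for the Brier score, which is 1-mixable (Vovk and Zhdanov, 2009): van Erven, Grünwald, Mehta, Reid, and Williamson (2015, Example 4.6) record that no parametrization making it 1-exp-concave is known.

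In this paper, we answer both questions. The Brier score has such a link, and mixable losses in general do not.

Our first result (Theorem 1) is that the Brier score is 1-exp-concave in the coordinates
$$\psi_i(p)=p_i\,\bigl(1+p_i-\|p\|^2\bigr).$$
For example, suppose that three experts are each certain of a different outcome and have weights $0.85$, $0.10$, and $0.05$. The first row of Table 1 gives the losses that mixability allows the learner to incur. The ordinary weighted average exceeds this allowance if the second outcome occurs. Averaging in the coordinates $\psi$ meets it for all three outcomes.

| | Forecast | Outcome 1 | Outcome 2 | Outcome 3 |
|---|---|---|---|---|
| Allowance | | 0.139 | 1.506 | 1.723 |
| Ordinary average | (0.850, 0.100, 0.050) | 0.035 | **1.535** | 1.635 |
| Average under $\psi$ | (0.735, 0.169, 0.096) | 0.108 | 1.239 | 1.385 |

*Table 1: Brier losses of two pooled forecasts.*

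We next turn to the power scores, a standard family indexed by $\alpha>1$ in which $\alpha=2$ is the Brier score. All of them are mixable. Our second result (Theorem 2) is that a power score can be made exp-concave for every number of outcomes if and only if $\alpha\le2$. For $\alpha>2$ and enough outcomes, it cannot even be made convex. This remains true if we allow parametrizations that are discontinuous, many-to-one, or infinite-dimensional, and it survives small uniform perturbations of the loss.

One might hope that the equivalence is restored for losses that are exp-concave to begin with, so that only the constant is at stake. Our last result (Theorem 3) bounds the attainable constant by the curvature of the loss at probability zero. It yields an exp-concave, 1-mixable loss that, with enough outcomes, no parametrization makes $0.95$-exp-concave (Corollary 3).

### 1.1 Related Literature

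The work closest to ours is Kamalaruban et al. (2015), who build on a geometric construction of van Erven (2012). The construction projects the exponentiated loss vectors along the diagonal, and succeeds when the image is convex. This always holds with two outcomes, but can fail with more. In that case they approximate the given loss by exp-concave ones on a subset of the forecasts. Theorem 1 gives an exact link for the Brier score. With two outcomes it reduces to $3x^2-2x^3$, which is the link obtained from their formula for binary losses. Corollary 2 shows that, in general, approximation on a subset cannot be strengthened to uniform approximation on all forecasts.

A second literature studies convexity of proper losses under the *canonical* link, the gradient of the associated entropy (Reid and Williamson, 2010; Reid, Williamson, and Sun, 2012). Under this link the partial losses have positive semidefinite Hessians. The range of the link, however, need not be a convex set. Neyman and Roughgarden (2023) isolate convexity of this range under the name *convex exposure*. A failure of convex exposure rules out one link, while Theorem 2 rules out all of them. Fenchel–Young losses (Blondel, Martins, and Niculae, 2020) obtain convexity by adding actions whose losses are not those of any forecast, which is a different problem.

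Finally, van Erven, Reid, and Williamson (2012) characterize mixability by comparing the curvature of a loss with that of the log loss; see also Mhammedi and Williamson (2018) and Cabrera Pacheco and Williamson (2023). We use their criterion to verify that our examples are mixable, and include a proof of the direction we need.

## 2 Preliminaries

There are $n\ge2$ outcomes. A *forecast* is an element of the simplex $\Delta\subset\mathbb R^n$, whose vertices we denote by $e_1,\dots,e_n$. Interiors are relative to $\Delta$, and $\|\cdot\|$ is the Euclidean norm. A *loss* is a map $\ell\colon\Delta\to\mathbb R^n$, where $\ell_i(p)$ is the penalty for forecasting $p$ when outcome $i$ occurs. It is *strictly proper* if $q\cdot\ell(p)>q\cdot\ell(q)$ whenever $p\ne q$.

For $\eta>0$, a loss is $\eta$-*mixable* if, for all forecasts $q^1,\dots,q^N$ and nonnegative weights $\lambda_1,\dots,\lambda_N$ summing to one, there is a forecast $p$ such that
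$$e^{-\eta\ell_i(p)}\ \ge\ \sum_j\lambda_j\,e^{-\eta\ell_i(q^j)}\qquad\text{for all }i.\tag{1}$$

**Definition 1.** A *parametrization* is a surjection $\pi\colon V\to\Delta$, where $V$ is a convex subset of a real vector space. It is *convex* for $\ell$ if every $\ell_i\circ\pi$ is convex, and $\eta$-*exp-concave* for $\ell$ if every $e^{-\eta\,\ell_i\circ\pi}$ is concave. When $\pi$ is a bijection, we call $\pi^{-1}$ a *link*.

An $\eta$-exp-concave parametrization is also convex. Its existence implies $\eta$-mixability, since averaging preimages of the $q^j$ gives (1). None of these properties changes when a constant is added to the loss.

It is essential that every parameter stand for a forecast. If dominated loss vectors are admitted as additional actions, then every mixable loss trivially has an exp-concave extension, indexed by the vectors on the right side of (1).

Our examples are *separable* losses. Let $\varphi\colon[0,1]\to\mathbb R$ be strictly convex and continuously differentiable, with $\varphi(0)=\varphi'(0)=0$. The loss generated by $\varphi$ is
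$$\ell_i(p)=\Phi(p)-\varphi'(p_i),\qquad \Phi(p)=\sum_j\bigl(p_j\varphi'(p_j)-\varphi(p_j)\bigr).\tag{2}$$
This is the representation of Savage (1971). The loss is strictly proper, because
$$D(q,p):=q\cdot\ell(p)-q\cdot\ell(q)=\sum_j\bigl(\varphi(q_j)-\varphi(p_j)-\varphi'(p_j)(q_j-p_j)\bigr)$$
is positive for $p\neq q$. Note that
$$0\le\Phi\le\varphi'(1),\qquad \ell_i\le\Phi,\qquad \ell_i(e_i)=-\varphi(1).$$

The *power score* with exponent $\alpha>1$, also called the Tsallis score, is generated by $\varphi(x)=x^\alpha$:
$$\ell_i(p)=(\alpha-1)\sum_jp_j^\alpha-\alpha p_i^{\alpha-1}.$$
The *Brier score* is $\ell_i(p)=\|p-e_i\|^2$ (Brier, 1950). It differs from the power score with exponent 2 by a constant.

## 3 The Brier Score

The Brier score is $\eta$-mixable if and only if $\eta\le1$ (Vovk and Zhdanov, 2009). Hence no parametrization can have an exp-concavity constant above 1. The identity link gives only $1/4$. Our first theorem closes this gap.

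**Theorem 1.** *For every $n\ge2$, the map*
$$\psi_i(p)=p_i\,\bigl(1+p_i-\|p\|^2\bigr),\qquad i=1,\dots,n,$$
*is a homeomorphism of $\Delta$ onto itself, and $\psi^{-1}$ is a 1-exp-concave parametrization for the Brier score.*

Inverting the link takes a one-dimensional search. For $u\in\Delta$ and $\gamma\ge0$, let
$$P_i(u,\gamma)=\tfrac12\Bigl(\sqrt{\gamma^2+4u_i}-\gamma\Bigr).$$

**Lemma 1.** *For each $u\in\Delta$ there is a unique $\gamma\ge0$ with $\sum_iP_i(u,\gamma)=1$, and $P(u,\gamma)$ is the unique forecast that $\psi$ maps to $u$. The map $\psi$ is a homeomorphism of $\Delta$ that preserves the interior, and $\psi^{-1}$ is smooth on the interior.*

To prove exp-concavity, we differentiate twice along a line in the coordinates $\psi$. This gives a quadratic inequality in the velocity of the forecast. Maximizing over velocities leaves the following inequality in the forecast alone. For interior $p$, let
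$$c=1-\|p\|^2,\qquad R=\sum_j\frac{p_j}{c+2p_j},\qquad J=1+3\|p\|^4-4\sum_jp_j^3.\tag{3}$$

**Lemma 2.** *Let $p$ be interior. Then $J>0$. Moreover, if $h=\|p-e_i\|^2<1$, then*
$$\frac Rc\,h(1-h)(2-h)\left(1+\frac{h(2-h)}{J}\right)\le1.\tag{4}$$

The key step is to show that, for a given $h$, the worst case is a forecast supported on two outcomes. There, (4) reduces to the nonnegativity of a square. Lemmas 1 and 2 and Theorem 1 are proved in Appendix A.

Theorem 1 turns the optimal learning rate for the Brier score into an averaging rule.

**Corollary 1.** *Suppose that in each round a learner receives forecasts $q^1,\dots,q^N$ and predicts $\psi^{-1}\bigl(\sum_j\lambda_j\psi(q^j)\bigr)$. The weight $\lambda_j$ is proportional to $e^{-L_j}$, where $L_j$ is the cumulative Brier loss of expert $j$. Then the learner's cumulative Brier loss never exceeds $\min_jL_j+\ln N$.*

Indeed, by (1) with $\eta=1$, the learner's loss in each round is at most the decrease in $\ln\sum_je^{-L_j}$. Summing over rounds gives the bound. Theorem 1 also shows that the loss of this pool is a 1-exp-concave function of the weights $\lambda$.

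## 4 Power Scores

In this section we show that Theorem 1 does not extend to all mixable losses. We first record a sufficient condition for mixability that does not depend on the number of outcomes.

**Proposition 1.** *Let $\varphi$ be twice continuously differentiable on $[0,1]$, with $\varphi''$ nondecreasing. If*
$$\eta\,x(1-x)\bigl(\varphi''(x)+\varphi''(1-x)\bigr)\le1\qquad\text{for all }x\in[0,1],$$
*then the loss generated by $\varphi$ is $\eta$-mixable for every $n$.*

Proposition 1 is proved in Appendix B. It implies that the power score with $\alpha\ge2$ is $\frac{2}{\alpha(\alpha-1)}$-mixable for every $n$. The existence of a good parametrization, in contrast, depends on both $\alpha$ and $n$.

**Theorem 2.** *Consider the power score with exponent $\alpha>1$ and $n$ outcomes.*

1. *If $\alpha\le2$, the identity link is $\alpha^{-2}$-exp-concave for every $n$.*
2. *If $\alpha>2$ and $n>(2\alpha-1)(2\alpha)^{1/(\alpha-2)}$, there is no convex parametrization.*
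3. *If $\alpha\ge13$ and $n\ge3$, there is no convex parametrization.*

For example, the cubic score is a mixable, strictly proper, polynomial loss that has no convex parametrization once $n\ge31$. Part 3 shows that the equivalence for two outcomes already fails for three.

To see why parts 2 and 3 hold, consider $k$ experts who are each confident of a different outcome, and average their parameters. Convexity suggests that the resulting forecast should lower the loss on each of these outcomes by about $1/k$. But one of the outcomes receives probability at most $1/k$, and this lowers its loss by at most $\alpha k^{1-\alpha}$. When $\alpha>2$, that is too little.

The difficulty is that a parametrization need not treat outcomes symmetrically. The average might favor a few experts and ignore the rest. The next lemma handles this by selecting a group in which no expert is ignored. It applies to arbitrary losses.

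**Lemma 3.** *Let $\ell$ have a convex parametrization, and let $M\colon\Delta\to[0,\infty)$ satisfy $\ell_i\le M$ for all $i$. Let $m\le n$, let $q^1,\dots,q^m$ be forecasts with $\ell_i(q^i)\le-A$, and let $\kappa>0$. Then there are a forecast $p$ and a set $T\subseteq\{1,\dots,m\}$ of size $k\ge1$ such that*
$$k\bigl(M(p)+\kappa\bigr)\ge m\kappa\tag{5}$$
*and*
$$k\bigl(M(p)-\ell_i(p)\bigr)\ge A-\kappa\qquad\text{for all }i\in T.\tag{6}$$
*If $k=1$, then $p$ is one of the $q^i$.*

*Proof.* Let $\pi$ be a convex parametrization, and choose $u^i$ with $\pi(u^i)=q^i$. For nonempty $T$, let
$$p_T=\pi\Bigl(\frac1{|T|}\sum_{i\in T}u^i\Bigr).$$
Choose $T$ to maximize $|T|\,(M(p_T)+\kappa)$, and set $p=p_T$ and $k=|T|$. Comparing $T$ with $\{1,\dots,m\}$ gives (5).

If $k=1$, then (6) follows from $M\ge0$. Otherwise, fix $i\in T$. The average over $T$ is a mixture of $u^i$ and the average over $T\setminus\{i\}$. By convexity and then maximality,
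$$k\,\ell_i(p)\le-A+(k-1)M(p_{T\setminus\{i\}})\le-A+k\bigl(M(p)+\kappa\bigr)-(k-1)\kappa.$$
This is (6). ∎

For a separable loss we take $M=\Phi$, so that $M(p)-\ell_i(p)=\varphi'(p_i)$. Inequality (5) then forces the group to be large, while (6) forces it to be small. Appendix C carries out this comparison and proves Theorem 2. The contradiction has slack, which yields the following.

**Corollary 2.** *In cases 2 and 3 of Theorem 2, there is $\varepsilon>0$ such that no loss within uniform distance $\varepsilon$ of the power score has a convex parametrization.*

Thus the failure does not require the curvature of the loss to vanish. For three outcomes and small $\delta>0$, the loss generated by $x^{13}+\delta x^2$ has a strongly convex generator, is mixable by Proposition 1, and has no convex parametrization.

## 5 Attainable Constants

Lemma 3 also limits the exp-concavity constant of losses that do have convex parametrizations.

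**Theorem 3.** *Let $\ell$ be generated by $\varphi$, and suppose that $\varphi''(0)=\lim_{x\downarrow0}\varphi'(x)/x$ exists and is finite.*

1. *If $\ell$ has a convex parametrization for infinitely many $n$, then $\varphi(1)\le\varphi''(0)$.*
2. *If $\ell$ has an $\eta$-exp-concave parametrization for infinitely many $n$, then*
$$e^{\eta\varphi(1)}\le1+\eta\,\varphi''(0).$$

Theorem 3 is proved in Appendix D. It explains why mixability is not enough. Mixability asks that the curvature of the loss be small. A good parametrization also requires that the curvature at probability zero be large relative to the scale of the loss.

All three possible behaviors occur among mixtures of the quadratic and cubic scores. For $\theta\in[0,1]$, let
$$\varphi_\theta(x)=(1-\theta)x^2+\tfrac23\theta x^3.$$
With two outcomes, each of these losses equals the Brier score up to a constant.

**Corollary 3.** *The loss generated by $\varphi_\theta$ is 1-mixable for all $\theta\in[0,1]$ and all $n$. Moreover:*

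1. *For $\theta=0$, it has a 1-exp-concave link for every $n$.*
2. *For $\theta=0.3$, the identity link is $\frac1{70}$-exp-concave for every $n$, but for all large $n$ no parametrization is $0.95$-exp-concave.*
3. *For $\theta>0.6$, it has no convex parametrization for all large $n$.*

## 6 Conclusion

The multiclass Brier score attains its mixability constant under an explicit link that has the same form for every number of outcomes. The corresponding statement for general mixable losses is false with three outcomes. A mixable loss may admit no convex parametrization, and an exp-concave loss may be unable to reach its mixability constant. Among power scores, the Brier score is exactly the last one that can be made exp-concave for every number of outcomes.

We have not determined the best constant for power scores with $1<\alpha<2$, and we have not optimized the bounds on $\alpha$ and $n$ in parts 2 and 3 of Theorem 2. A characterization of all losses that attain their mixability constant also remains open.

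## A Proof of Theorem 1

Throughout this appendix, $\ell$ is the Brier score, $S=\|p\|^2$, and $c=1-S$. Thus $\ell_i(p)=1+S-2p_i$ and $\psi_i(p)=p_i(c+p_i)$.

*Proof of Lemma 1.* The coordinates of $\psi(p)$ are nonnegative and sum to $c+S=1$, so $\psi$ maps $\Delta$ into $\Delta$.

Fix $u\in\Delta$. The number $P_i(u,\gamma)$ is the nonnegative solution of $x(\gamma+x)=u_i$. The sum $\sum_iP_i(u,\gamma)$ is continuous and strictly decreasing in $\gamma$. It equals $\sum_i\sqrt{u_i}\ge1$ at $\gamma=0$ and tends to zero as $\gamma\to\infty$. Hence it equals one at a unique $\gamma$.

For $p=P(u,\gamma)$, summing the equations $p_i(\gamma+p_i)=u_i$ gives $\gamma=1-\|p\|^2$, so $\psi(p)=u$. Conversely, any preimage $p$ of $u$ equals $P(u,1-\|p\|^2)$. Thus $\psi$ is a continuous bijection of a compact set, and hence a homeomorphism.

Finally, $\psi_i(p)>0$ if and only if $p_i>0$. For interior $u$, each $P_i$ is smooth with $\partial P_i/\partial\gamma<0$, so the implicit function theorem shows that $\psi^{-1}$ is smooth. ∎

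*Proof of Lemma 2.* Since $\sum_jp_j^3\le S^{3/2}$ and $S<1$,
$$J\ge1+3S^2-4S^{3/2}=(1-\sqrt S)^2(1+2\sqrt S+3S)>0.$$

Now suppose $h=\ell_i(p)<1$. Let $m=1-p_i$ and $z=(\sum_{j\ne i}p_j^2)^{1/2}$. Then
$$0<z\le m,\qquad m^2+z^2=h,\qquad c=2m-h,\qquad p_j\le z\ \text{ for }j\ne i.$$
Using $S=1-2m+h$ and $\sum_{j\ne i}p_j^3\le z^3$, we obtain
$$J\ \ge\ J_0(m,z):=6h+3h^2-12mh+4m^3-4z^3.$$
Since $c+2p_i=2-h$, we also have
$$\frac{p_i}{c+2p_i}=\frac12-\frac{c}{2(2-h)},$$
$$\sum_{j\ne i}\frac{p_j}{c+2p_j}=\frac mc-\frac2c\sum_{j\ne i}\frac{p_j^2}{c+2p_j}\le\frac mc-\frac{2z^2}{c(c+2z)}.$$
Because $m/c=\frac12+\frac h{2c}$, it follows that
$$\frac Rc\ \le\ R_0(m,z):=\frac1c-\frac1{2(2-h)}+\frac h{2c^2}-\frac{2z^2}{c^2(c+2z)}.$$

Let $\rho=\sqrt{h/2}$. Rotate $(m,z)$ along the circle $m^2+z^2=h$, with $\dot m=-z$ and $\dot z=m$, until it reaches $(\rho,\rho)$. Along this arc, $m\ge z$ and $c=2m-h\ge2\rho(1-\rho)>0$. Write $E=c+2z$, so that $\dot c=-2z$ and $\dot E=2(m-z)$. Then
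$$\dot J_0=12zh-12m^2z-12z^2m=-12z^2(m-z)\le0$$
and
$$\dot R_0=\frac{4zm}{c^3}-\frac{4zm}{c^2E}-\frac{8z^3}{c^3E}+\frac{4z^2(m-z)}{c^2E^2}=\frac{4z^2(m-z)(2E+c)}{c^3E^2}\ge0.$$
We may therefore replace $J_0$ and $R_0$ by their values at $(\rho,\rho)$. These are the values of $J$ and $R/c$ at the two-outcome forecast $(1-\rho,\rho)$, and so
$$J\ge12\rho^2(1-\rho)^2,\qquad \frac Rc\le\frac{3}{4\rho(1-\rho)(1+\rho)(2-\rho)}.$$
Since $h(2-h)=4\rho^2(1-\rho)(1+\rho)$, the first bound gives
$$1+\frac{h(2-h)}J\le\frac{2(2-\rho)}{3(1-\rho)}.$$
Hence the left side of (4) is at most
$$\frac{2\rho(1-2\rho^2)}{1-\rho}=1-\frac{(1+\rho)(1-2\rho)^2}{1-\rho}\le1.\qquad∎$$

*Proof of Theorem 1.* By Lemma 1 and continuity, it suffices to prove concavity along line segments in the interior of $\Delta$. Let $u(t)$ be affine in $t$, and let $p(t)=\psi^{-1}(u(t))$. Set
$$v=p',\qquad w=p'',\qquad a=p\cdot v,\qquad b=\|v\|^2+p\cdot w,$$
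$$y_j=v_j-a,\qquad d_j=c+2p_j=2-\ell_j(p).$$
Then $S'=2a$ and $S''=2b$, so $\ell_j'=-2y_j$ and $\ell_j''=2(b-w_j)$. We must show that $\ell_j''\ge(\ell_j')^2$, that is,
$$\sigma_j:=b-w_j-2y_j^2\ge0\qquad\text{for all }j.$$

**Step 1: Eliminating the acceleration.** Differentiating $u_j=p_j(1-S+p_j)$ twice gives
$$d_jw_j+2v_j^2-4av_j-2p_jb=0.$$
Let $B=cb-2a^2$. Substituting for $w_j$ yields
$$d_j\sigma_j=B-2(d_j-1)y_j^2.\tag{7}$$
By the definition of $b$, we have $\sum_jp_j\sigma_j=\|v\|^2-2\sum_jp_jy_j^2$. Multiplying (7) by $p_j/d_j$ and summing over $j$ therefore gives
$$RB=\|v\|^2-2\sum_j\frac{p_j}{d_j}\,y_j^2.\tag{8}$$

**Step 2: A positive definite form.** Note that
$$\sum_jp_jd_j=1+S,\qquad 2\sum_jp_j^2d_j=(1+S)^2-J.$$
For $\tau,\xi\in\mathbb R^n$, define
$$\mu(\tau)=\frac{1}{1+S}\sum_jp_jd_j\tau_j,\qquad \beta(\tau,\xi)=\sum_jd_j\tau_j\xi_j-2\mu(\tau)\mu(\xi).$$
By the Cauchy–Schwarz inequality,
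$$\beta(\tau,\tau)\ge\frac{J}{(1+S)^2}\sum_jd_j\tau_j^2.$$
Since $J>0$, the form $\beta$ is an inner product.

Now take $\tau_j=y_j/d_j+a/c$ and write $\mu=\mu(\tau)$. Because $\sum_jp_jy_j=0$, we have $\mu=a/c$. Hence $y_j=d_j(\tau_j-\mu)$ and $v_j=d_j\tau_j-2p_j\mu$, which gives
$$v_j^2-\frac{2p_j}{d_j}\,y_j^2=c\,\bigl(d_j\tau_j^2-2p_j\mu^2\bigr).$$
Summing over $j$ and using (8),
$$RB=c\,\beta(\tau,\tau).\tag{9}$$
In particular, $B\ge0$.

**Step 3: Bounding $y_i$.** Fix $i$ and let $h=\ell_i(p)$, so that $d_i=2-h$. If $h\ge1$, then (7) and $B\ge0$ give $\sigma_i\ge0$. Suppose that $h<1$, and let
$$\xi=\frac{e_i}{d_i}-\frac hJ\,p.$$
Using $2p_i+h=1+S$, we find
$$\mu(\xi)=\frac12-\frac{h(1+S)}{2J}.$$
It follows that $\beta(\xi,\zeta)=\zeta_i-\mu(\zeta)$ for every $\zeta\in\mathbb R^n$. Taking $\zeta=\tau$ and $\zeta=\xi$ gives
$$\beta(\xi,\tau)=\frac{y_i}{d_i},\qquad \beta(\xi,\xi)=\frac1{d_i}-\frac12+\frac{h^2}{2J}=\frac h{2d_i}\Bigl(1+\frac{hd_i}J\Bigr).$$
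By the Cauchy–Schwarz inequality for $\beta$, then (9), and then Lemma 2,
$$2(1-h)\,y_i^2\le B\cdot\frac Rc\,h(1-h)(2-h)\Bigl(1+\frac{h(2-h)}J\Bigr)\le B.$$
Since $d_i-1=1-h$, equation (7) gives $\sigma_i\ge0$. ∎

## B Proof of Proposition 1

We first verify the curvature criterion of van Erven, Reid, and Williamson (2012), and then derive (1) from it.

Let $p$ be interior, and write $w_i=\varphi''(p_i)$. These numbers are positive, because $\varphi$ is strictly convex and $\varphi''$ is nondecreasing. For any $y\in\mathbb R^n$,
$$\begin{aligned}
\operatorname{Var}_p(y)=\sum_{i<j}p_ip_j(y_i-y_j)^2
&\le\sum_{i<j}p_ip_j(w_i+w_j)\Bigl(\frac{y_i^2}{w_i}+\frac{y_j^2}{w_j}\Bigr)\\
&\le\sum_i\frac{y_i^2}{w_i}\,p_i(1-p_i)\bigl(\varphi''(p_i)+\varphi''(1-p_i)\bigr)\le\frac1\eta\sum_i\frac{y_i^2}{w_i}.
\end{aligned}$$
The second inequality uses $p_j\le1-p_i$ for $j\ne i$.

Given $v$ with $\sum_iv_i=0$, take $y_i=w_iv_i$. Then
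$$\Bigl(\sum_iw_iv_i^2\Bigr)^2=\Bigl(\sum_iv_i(y_i-p\cdot y)\Bigr)^2\le\Bigl(\sum_i\frac{v_i^2}{p_i}\Bigr)\frac1\eta\sum_iw_iv_i^2.$$
Thus $\sum_i\bigl(p_i\ln p_i-\eta\varphi(p_i)\bigr)$ is convex on the interior of $\Delta$, and on all of $\Delta$ by continuity. Consequently, whenever the support of $r$ lies in that of $p$, the Kullback–Leibler divergence satisfies
$$\mathrm{KL}(r\,\|\,p)\ge\eta D(r,p).$$

For any forecasts $p$ and $q$, let
$$Z=\sum_ip_i\,e^{\eta(\ell_i(p)-\ell_i(q))},\qquad r_i=\frac{p_i\,e^{\eta(\ell_i(p)-\ell_i(q))}}Z.$$
Then $\mathrm{KL}(r\,\|\,p)=\eta D(r,p)-\eta D(r,q)-\ln Z$. Hence
$$Z\le1.\tag{10}$$

Now fix forecasts $q^j$ and weights $\lambda_j$, and define $G_i$ by $e^{-\eta G_i}=\sum_j\lambda_je^{-\eta\ell_i(q^j)}$. Let $p$ minimize $\sum_i\varphi(p_i)+p\cdot G$ over $\Delta$. By the first-order conditions and (2), there is $\delta\in\mathbb R$ such that $G_i-\ell_i(p)\ge\delta$ for all $i$, with equality when $p_i>0$. Averaging (10) over the $q^j$ gives
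$$e^{-\eta\delta}=\sum_ip_i\,e^{\eta(\ell_i(p)-G_i)}\le1.$$
Therefore $\delta\ge0$, so $\ell_i(p)\le G_i$ for all $i$. This is (1). ∎

## C Proof of Theorem 2

*Part 1.* Along a line in the interior of $\Delta$ with velocity $v$,
$$\frac{\ell_i'}{\alpha(\alpha-1)}=\sum_{j\ne i}p_j^{\alpha-1}v_j-(1-p_i)\,p_i^{\alpha-2}v_i,$$
$$\frac{\ell_i''}{\alpha(\alpha-1)}=(\alpha-1)\sum_{j\ne i}p_j^{\alpha-2}v_j^2+\bigl((\alpha-1)p_i+2-\alpha\bigr)p_i^{\alpha-3}v_i^2.$$
For $1<\alpha\le2$, concavity of $x^{\alpha-1}$ gives $(\alpha-1)p_i+2-\alpha\ge p_i^{\alpha-1}$. By the Cauchy–Schwarz inequality,
$$(\ell_i')^2\le\alpha(\alpha-1)\,\ell_i''\left(\frac{\sum_{j\ne i}p_j^\alpha}{\alpha-1}+(1-p_i)^2\right)\le\alpha^2\ell_i''.$$
Thus $e^{-\ell_i/\alpha^2}$ is concave on the interior, and on $\Delta$ by continuity.

For the remaining parts, suppose that there is a convex parametrization, and apply Lemma 3 with $M=\Phi=(\alpha-1)\sum_jp_j^\alpha$. Some $i\in T$ has $p_i\le1/k$, so (6) implies
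$$\alpha k^{2-\alpha}\ge A-\kappa.\tag{11}$$

*Part 2.* Take $m=n$, $q^i=e_i$, $A=1$, and $\kappa=\frac12$. Since $\Phi\le\alpha-1$, inequality (5) gives $k\ge n/(2\alpha-1)$. Inequality (11) gives $k\le(2\alpha)^{1/(\alpha-2)}$. Together these contradict the assumption on $n$.

*Part 3.* Take $m=3$. Let $q^i$ put probability $\frac23$ on outcome $i$ and $\frac16$ on each of the other two outcomes in $\{1,2,3\}$. Set $t=(2/3)^{\alpha-1}$ and
$$b=\Phi(q^i)=\tfrac23(\alpha-1)\,t\,(1+2\cdot4^{-\alpha}).$$
We may take $A=\alpha t-b$. Let $\kappa=b/2+t/20$.

If $k=1$, then (5) reads $b+\kappa\ge3\kappa$, which is false. Hence $k\ge2$. Moreover,
$$A-\kappa=t\left(\tfrac{19}{20}-2(\alpha-1)4^{-\alpha}\right)\ge\tfrac9{10}\,t.$$
By (11), $\alpha2^{2-\alpha}\ge\frac9{10}t$, or equivalently
$$2\alpha\ge\tfrac9{10}\,(4/3)^{\alpha-1}.$$
At $\alpha=13$, the left side is $26$ and the right side exceeds $28$. Since $(4/3)^{\alpha-1}/\alpha$ is increasing for $\alpha\ge4$, the inequality fails for all $\alpha\ge13$. ∎

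*Proof of Corollary 2.* Suppose that $|\tilde\ell_i-\ell_i|\le\varepsilon$ on $\Delta$ for all $i$, and that $\tilde\ell$ has a convex parametrization. Then so does $\tilde\ell-\varepsilon$, and $\ell_i-2\varepsilon\le\tilde\ell_i-\varepsilon\le\ell_i$. Apply Lemma 3 to $\tilde\ell-\varepsilon$ with the same $M$, $q^i$, $A$, and $\kappa$ as above.

The lower bounds on $k$ are unchanged, and (11) becomes
$$\alpha k^{2-\alpha}\ge A-\kappa-2n\varepsilon.$$
In both parts, those lower bounds make $\alpha k^{2-\alpha}$ strictly smaller than $A-\kappa$, by a margin that does not depend on $\varepsilon$. This is a contradiction for small $\varepsilon$. ∎

## D Proof of Theorem 3

Let $g(x)=x$ in part 1, and $g(x)=(1-e^{-\eta x})/\eta$ in part 2. In both cases $g$ is increasing and concave, with $g(0)=0$ and $g'(0)=1$. By hypothesis, the loss with coordinates $g\circ\ell_i$ has a convex parametrization for infinitely many $n$.

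Fix $\kappa>0$. Apply Lemma 3 to this loss with $M=g\circ\Phi$, $m=n$, $q^i=e_i$, and $A=-g(-\varphi(1))$. Since $0\le M\le\varphi'(1)$, inequality (5) gives
$$k\ge\frac{n\kappa}{\varphi'(1)+\kappa}.$$
Choose $i\in T$ with $p_i\le1/k$. Because $g$ is concave and $\Phi\ge0$,
$$g(\Phi(p))-g\bigl(\Phi(p)-\varphi'(p_i)\bigr)\le-g\bigl(-\varphi'(p_i)\bigr)\le-g\bigl(-\varphi'(1/k)\bigr).$$
Hence (6) implies
$$-k\,g\bigl(-\varphi'(1/k)\bigr)\ge A-\kappa.$$
As $n\to\infty$, we have $k\to\infty$, and the left side tends to $\varphi''(0)$. Letting $\kappa\to0$ gives $\varphi''(0)\ge A$. Finally, $A=\varphi(1)$ in part 1, and $A=(e^{\eta\varphi(1)}-1)/\eta$ in part 2. ∎

*Proof of Corollary 3.* The function $\varphi_\theta''(x)=2(1-\theta)+4\theta x$ is nondecreasing and satisfies $\varphi_\theta''(x)+\varphi_\theta''(1-x)=4$. Thus Proposition 1 applies with $\eta=1$. Part 1 is Theorem 1.

Next, $\varphi_\theta(1)=1-\theta/3$ and $\varphi_\theta''(0)=2(1-\theta)$. The first exceeds the second when $\theta>0.6$, so part 3 follows from Theorem 3.

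For part 2, let $\varphi=\varphi_{0.3}$. Then $1.4\le\varphi''\le2.6$ and $\varphi'''=1.2$. Along a line with velocity $v$,
$$\ell_i''=\sum_j\bigl(\varphi''(p_j)+1.2\,p_j\bigr)v_j^2-1.2\,v_i^2\ge0.2\,\|v\|^2,$$
$$|\ell_i'|=\Bigl|\sum_j\varphi''(p_j)\,(p-e_i)_j\,v_j\Bigr|\le2.6\sqrt2\,\|v\|.$$
Hence $(\ell_i')^2\le70\,\ell_i''$, so the identity link is $\frac1{70}$-exp-concave. At $\eta=0.95$, however,
$$e^{\eta\varphi(1)}=e^{0.855}>2.34>2.33=1+\eta\,\varphi''(0).$$
By Theorem 3, a $0.95$-exp-concave parametrization exists for only finitely many $n$. ∎
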